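\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[left=3cm,right=3cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\znz}{\Z/n\Z}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\Nb}{N_{\mathsf b}}
\newcommand{\Nh}{N_{\mathsf h}}
\newcommand{\Nf}{N_{\mathsf f}}
\newcommand{\db}{d_{\mathsf b}}
\newcommand{\dt}{d_{\mathsf h}}

\title{The golf model by rotation of the blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Varin's golf model, balls and holes are scattered on a graph, and each ball in turn follows a random walk until it drops into a hole that is still free. We give a short proof of Varin's formula for the law of the set $\HH^1$ of holes left free on $\znz$. The proof is a double counting, and its only probabilistic input is invariance under permutations of the vertices. It also gives the local marginals of $\HH^1$. From these and the law of large numbers we obtain the law of $\HH^1$ on $\Z$, with or without neutral vertices.
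\end{abstract}

\section{Introduction}

\subsection{Foreword}

The central result on the golf model is an exact formula for the law of the set $\HH^1$ of holes that remain free on the cycle \cite[Theorem 1.2]{Varin}. In that paper, both the phase transition for the largest block and the law of $\HH^1$ on $\Z$ are derived from it. Most of its proof is spent on a factorization over the blocks, obtained by decomposing weighted sequences of trajectories.

We show that no factorization of probabilities is needed. Cut the cycle into arcs at the points of a candidate set $X$. If $\HH^1=X$, then every arc initially has one more hole than balls. Conversely, suppose that every arc has this property, and rotate the contents of each arc separately, the balls keeping their clocks and their steps. Exactly one choice of rotations then gives $\HH^1=X$. The product of arc lengths hidden in the formula is thus the order of a group of rotations.

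\subsection{Definition of the model}\label{sec:def}

The graph is a cycle or $\Z$, and all the randomness is drawn in advance. Each vertex $v$ receives a \emph{card} showing three things:
\begin{itemize}
\item a \emph{type}, which is hole, ball or neutral;
\item a \emph{clock} in $(0,1)$, different vertices having different clocks;
\item an unbounded \emph{path} $(w^v_j)_{j\ge0}$ in $\Z$, with $w^v_0=0$ and steps $\pm1$.
\end{itemize}
All holes are free at time $0$. At the time shown by its clock, a ball at $v$ runs instantly along $(v+w^v_j)_{j\geq 0}$, read modulo the length when the graph is a cycle. It stops at the first free hole it meets and fills it. We write $\HH^t$ for the set of free holes at time $t$.

In the \emph{golf model with parameter $p\in[0,1]$}, the clocks are uniform and the paths are random walks that step to the right with probability $p$. They are all independent of one another and of the types. Almost surely the clocks are distinct and the paths are unbounded.

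The \emph{surplus} $S(A)$ of a finite set $A$ of vertices is its number of holes minus its number of balls, at time $0$. An unbounded path visits every vertex of a cycle. So on a cycle $V$ with $S(V)\ge0$ every ball finds a hole, and we have two deterministic facts:
\begin{equation}\label{eq:facts}
|\HH^1|=S(V),\qquad\text{and rotating the cards rotates }\HH^1\text{ by the same amount.}
\end{equation}
When $S(V)<0$ we set $\HH^1=\emptyset$.

\subsection{Model and main results on $\znz$}

Fix $\Nb<\Nh$ with $\Nb+\Nh\le n$, and put $\Nf=\Nh-\Nb$. The types are uniform among the arrangements of $\Nb$ balls, $\Nh$ holes and $n-\Nb-\Nh$ neutral vertices.

\paragraph{Some notation.}
A non-empty set $X\subseteq\znz$ is listed in cyclic order as $x_1,\dots,x_k$, with $x_{k+1}=x_1$. It divides the cycle into the \emph{arcs} $A_i=\{x_i,x_i+1,\dots,x_{i+1}-1\}$; for $k=1$ the only arc is the whole cycle. The $i$th \emph{block} is $A_i\setminus\{x_i\}$, and its size is $\ell_i=|A_i|-1$.

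\begin{theorem}[{Varin \cite[Theorem 1.2]{Varin}}]\label{thm:main}
For every $p\in[0,1]$ and every $X\subseteq\znz$ with $|X|=\Nf$,
\begin{equation}\label{eq:main}
\P(\HH^1=X)=\binom{n}{\Nb,\Nh,n-\Nb-\Nh}^{-1}\sum_{(b_i)}\ \prod_{i=1}^{\Nf}\frac1{b_i+1}\binom{\ell_i}{b_i,b_i,\ell_i-2b_i},
\end{equation}
where the sum runs over the integer sequences with $0\le b_i\le \ell_i/2$ and $\sum_i b_i=\Nb$.
\end{theorem}

We obtain it as the case $s_1=\dots=s_k=1$ of the next identity. The cards are called \emph{exchangeable} if their joint law is invariant under permutations of the vertices, as it is in the model above.

\begin{proposition}[Rotation identity]\label{prop:rot}
Suppose that the cards on $\znz$ are exchangeable. For every non-empty $X$, with arcs $A_1,\dots,A_k$, and all integers $s_1,\dots,s_k\ge1$,
\begin{equation}\label{eq:rot}
\P\bigl(X\subseteq\HH^1,\ |\HH^1\cap A_i|=s_i\text{ for all }i\bigr)
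=\P\bigl(S(A_i)=s_i\text{ for all }i\bigr)\prod_{i=1}^k\frac{s_i}{|A_i|}.
\end{equation}
\end{proposition}

\begin{remark}
The right-hand side involves only the types, which is why $p$ plays no role. No independence is assumed: for instance, all the balls may share one random path.
\end{remark}

\subsection{The $p$-parking process on $\znz$}

Here every vertex is a free hole at first, and $\Nb<n$ balls (the cars) arrive one at a time at independent uniform vertices. Each follows a random walk with parameter $p$ up to the first free hole, which may be its arrival vertex.

\begin{corollary}[{\cite[Theorem 1.5]{Varin}}]\label{cor:park}
For every $X\subseteq\znz$ of size $k=n-\Nb$,
\[
\P(\HH^1=X)=\frac1{n^{\Nb}}\binom{\Nb}{\ell_1,\dots,\ell_k}\prod_{i=1}^k(\ell_i+1)^{\ell_i-1}.
\]
\end{corollary}

\subsection{Model and main results on $\Z$}

On $\Z$ the types are i.i.d., a vertex being a ball with probability $\db$ and a hole with probability $\dt$. Put $\rho=\dt-\db$ and $S_m=S(\{1,\dots,m\})$, so that $(S_m)$ is a random walk with drift $\rho$.

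There is no first ball to play, so the process has to be constructed. As in \cite{Varin}, it is called \emph{valid} if almost surely every ball finds a hole, and the configuration of free holes and unplayed balls is a measurable process, c\`adl\`ag for the product topology.

\begin{theorem}[{\cite[Theorems 1.7 and 1.9]{Varin}}]\label{thm:valid}
If $\db\le\dt$, the golf model on $\Z$ is valid for every $p$. Almost surely, $\HH^1$ is unbounded in both directions if $\db<\dt$, and empty if $\db=\dt$.
\end{theorem}

For $\db<\dt$, list $\HH^1$ as $\dots<h_{-1}<h_0\le0<h_1<\cdots$ and let $\Delta_i=h_{i+1}-h_i-1$.

\begin{theorem}[Law of the block sizes]\label{thm:Z}
If $\db<\dt$, the variables $(\Delta_i)_{i\in\Z}$ are independent, and for $\ell\geq0$,
\[
\P(\Delta_0=\ell)=\rho\,\P(S_{\ell+1}=1),\qquad
\P(\Delta_i=\ell)=\frac{\P(S_{\ell+1}=1)}{\ell+1}\quad(i\ne0).
\]
\end{theorem}

\begin{remark}
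Suppose that $\db+\dt=1$. Let $\lambda=\db\dt$, and let $C_b$ be the $b$th Catalan number. Then $\P(S_{2b+1}=1)=(2b+1)C_b\lambda^b\dt$. The two laws are therefore carried by the even integers $2b$, with masses proportional to $(2b+1)C_b\lambda^b$ and $C_b\lambda^b$. This is \cite[Theorem 1.8]{Varin}. For $\db+\dt<1$, the law of $\Delta_0$ is \cite[Theorem 3.9]{Varin}, where the computation of the joint law is left to the reader.
\end{remark}

\subsection{Related models}

\subsubsection{Variants}

A \emph{local, shift invariant strategy} \cite{Nadeau,Varin} sends a ball to the nearest free hole on its left or on its right. The probability of each side depends only on the ball's clock and on the current configuration between these two holes, as seen from the ball. The next statement contains the extensions of the results above that are given in \cite[Proposition 1.10]{Varin}.

\begin{proposition}\label{prop:var}
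All the results above hold when the random walks are replaced by a local, shift invariant strategy.
\end{proposition}

\subsubsection{Related proofs in the literature}

The closest proof is the original one. Varin first treats $\Nf=1$ by rotation invariance \cite[Lemma 2.1]{Varin}. The general case is then reduced to it by a factorization lemma \cite[Lemmas 2.2 and 2.3]{Varin}. That step conditions on the number of balls in each block and on the order of play, expands the probability over sequences of trajectories, and applies a weight-preserving bijection with sequences on smaller cycles. The conditioning on the order is removed by the commutation property of Diaconis and Fulton \cite{DF}, or by averaging over the orders \cite[Section 4]{Varin}.

The idea of closing a block into a small cycle is Varin's, and we keep it. Paths drawn in advance also appear in \cite[Lemma 3.8]{Varin}, for a coupling with $\Z$. What we add is to apply the rotations of all the arcs to one and the same realization. The conditionings, the weights, the bijection and the commutation property then drop out, and so does the independence of the trajectories on which the factorization rests.

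The rotation of a single cycle is classical. It underlies the cycle lemma \cite{DM} and the ballot theorem for exchangeable variables \cite{Takacs}, which correspond to $k=1$ and $p=1$ in \eqref{eq:rot}. It is also Pollak's argument for parking functions \cite{Riordan}. Petrov \cite{Petrov} uses it for randomly moving coins. Nadeau \cite{Nadeau} uses it for local parking rules, and treats several blocks by a shuffle decomposition.

Another route is to show that the blocks stay exchangeable as they merge. It is sketched in \cite[Section 4]{Varin}, and developed by Marckert and Varin \cite{MV} for masses arriving at independent uniform points. It shows that the strategy is irrelevant, after which the law must still be computed for one strategy.

On $\Z$ we use Varin's separators and Varin's construction of the process. Lemma \ref{lem:sep} below replaces the induction on height functions of \cite[Lemma 3.2]{Varin}. Identity \eqref{eq:rot} makes the conditioned sums and the local limit theorem of \cite[Section 3.3]{Varin} unnecessary. We do not revisit the asymptotic results \cite[Theorems 1.3 and 1.4]{Varin}, whose proofs use the dynamics only through Theorem \ref{thm:main}.

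\subsection{Contents of the paper}

Section \ref{sec:main} is the complete proof of Theorem \ref{thm:main}, and Section \ref{sec:park} treats parking. Section \ref{sec:Z} deals with $\Z$, and Section \ref{sec:var} with other strategies. No result of the papers just cited is used.

\section{Golf model on $\znz$}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:main}

Fix $X$. We \emph{close} each arc $A_i$ into a cycle of length $|A_i|$, by declaring $x_i$ to be the right neighbor of its last vertex. When $S(A_i)\ge1$, let $F_i\subseteq A_i$ be the set of holes left free by the game played on this small cycle, with the same cards.

\begin{lemma}\label{lem:cut}
Suppose that $S(A_i)\ge1$ for all $i$. Then $X\subseteq\HH^1$ if and only if $x_i\in F_i$ for all $i$.
\end{lemma}

\begin{proof}
Both statements fail unless every $x_i$ is a hole, so assume this. Then no ball starts in $X$. Run the game on $\znz$ and the game on the closed arcs side by side. A step from a vertex outside $X$ has the same endpoint in both games, except for a right step from $x_{i+1}-1$, which ends in $X$ in both. So the two games make the same moves until a ball first steps into $X$, and this happens in both or in neither. In the first case a hole of $X$ is filled in each game. In the second, all of $X$ stays free in each.
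\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rot}]
Let $D=\{S(A_i)=s_i\text{ for all }i\}$. For $y\in A_1\times\dots\times A_k$, put
\[
q(y)=\P\bigl(D,\ y_i\in F_i\text{ for all }i\bigr).
\]
If $X\subseteq\HH^1$, then no ball visits $X$. Every ball therefore fills a hole of its own arc, and $|\HH^1\cap A_i|=S(A_i)$. Hence the left-hand side of \eqref{eq:rot} is $\P(D,\,X\subseteq\HH^1)$. By Lemma \ref{lem:cut}, it equals $q(x)$, where $x=(x_1,\dots,x_k)$.

Given $y$, rotate the cards in each closed arc so that the card at $y_i$ moves to $x_i$. This fixed permutation preserves the law of the cards and the event $D$, and by \eqref{eq:facts} it rotates each $F_i$. So $q(y)=q(x)$. Summing over $y$, and using that $|F_i|=s_i$ on $D$, we get
\[
q(x)\prod_i|A_i|=\sum_y q(y)=\E\Bigl[\mathbf 1_D\prod_i|F_i|\Bigr]=\P(D)\prod_i s_i.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
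With all $s_i=1$, identity \eqref{eq:rot} reads
\begin{equation}\label{eq:one}
\P(\HH^1=X)=\frac{\P\bigl(S(A_i)=1\text{ for all }i\bigr)}{\prod_i(\ell_i+1)}.
\end{equation}
If $A_i$ has surplus $1$ and contains $b_i$ balls, then it contains $b_i+1$ holes and $\ell_i-2b_i$ neutral vertices. The numerator is thus
\[
\binom{n}{\Nb,\Nh,n-\Nb-\Nh}^{-1}\sum_{(b_i)}\prod_i\binom{\ell_i+1}{b_i,b_i+1,\ell_i-2b_i}.
\]
Since $\binom{\ell+1}{b,\,b+1,\,\ell-2b}=\frac{\ell+1}{b+1}\binom{\ell}{b,\,b,\,\ell-2b}$, this gives \eqref{eq:main}.
\end{proof}

\subsection{Proof of Corollary \ref{cor:park}}\label{sec:park}

Allow a card to carry at most one hole and any finite number of balls, each with its own clock and path. A vertex that carries a ball, or carries no hole, is not a free hole at time $1$. In Lemma \ref{lem:cut} we may therefore still assume that every $x_i$ is a hole and that no ball starts in $X$. The rest of the proof of Proposition \ref{prop:rot} is unchanged.

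Give the $j$th car the clock $j/(\Nb+1)$, and write it on the card of its arrival vertex. These cards are exchangeable. The arc $A_i$ has surplus $1$ exactly when $\ell_i$ cars arrive in it, so the numerator in \eqref{eq:one} is
\[
\binom{\Nb}{\ell_1,\dots,\ell_k}\prod_i\Bigl(\frac{\ell_i+1}{n}\Bigr)^{\ell_i}.
\]
Dividing by $\prod_i(\ell_i+1)$ gives the result.\qed

\section{Golf model on $\Z$}\label{sec:Z}

In Sections \ref{sec:constr} and \ref{sec:law} we assume only that the cards are i.i.d., as described in Section \ref{sec:def}, with $\rho=\E[S_1]>0$. The type of a vertex may depend on its clock. All intervals are intervals of integers.

\subsection{Validity when $\db<\dt$ -- first part of Theorem \ref{thm:valid}}\label{sec:constr}

Following \cite{Varin}, call $z\in\Z$ a \emph{separator} if $S(I)\ge1$ for every finite interval $I$ having $z$ as an endpoint. On a cycle we use the same definition with arcs, the whole cycle included. Taking $I=\{z\}$ shows that a separator is a hole.

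\begin{lemma}\label{lem:sep}
On a cycle, a separator is never filled.
\end{lemma}

\begin{proof}
Suppose that a separator $z$ is filled, and stop the game at that moment. By symmetry, assume that the last step was a left step from $z+1$. The edge on the left of $z$ has not been crossed. Let $I=\{z,z+1,\dots,y\}$ be the longest arc starting at $z$ whose inner edges have all been crossed. No ball has entered or left $I$. Every vertex of $I$ has been visited, so every hole of $I$ has been filled, necessarily by a ball from $I$. Thus $S(I)\le0$, a contradiction.
\end{proof}

The walk $(S_m)_{m\geq0}$ tends to $+\infty$, so it attains its minimum. For some fixed $j$, it does so at time $j$ with positive probability. Looking at the increments after $j$ gives $\alpha:=\P(S_m\ge0\text{ for all }m)>0$. Hence $0$ is a separator with probability $\dt\alpha^2>0$. By the ergodic theorem, the set of separators is almost surely unbounded in both directions.

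Let $z<z'$ be consecutive separators, and close $[z,z'-1]$ into a cycle. An arc of this cycle with endpoint $z$ has the same surplus as an interval $[z,y]$ or $[y,z']$, so $z$ is a separator of the cycle. By Lemma \ref{lem:sep}, no ball reaches it. In other words, the balls between $z$ and $z'$, played on $\Z$ in the order of their clocks, all stop without visiting $z$ or $z'$.

Placing these finite games side by side defines the process on $\Z$. It obeys the rules, every ball finds a hole, and $\HH^1$ contains all the separators. It is measurable, because the separators and the finite games are measurable functions of the cards. Each vertex changes state at most once, and right-continuously, so the process is c\`adl\`ag.\qed

\subsection{Law of the block sizes -- proof of Theorem \ref{thm:Z}}\label{sec:law}

Let $H_L$ be the final set of free holes when $[-L,L]$ is closed into a cycle, with the same cards as on $\Z$.

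\begin{lemma}\label{lem:lim}
Almost surely, for every finite interval $J$, we have $H_L\cap J=\HH^1\cap J$ for all large $L$.
\end{lemma}

\begin{proof}
Let $\varepsilon_L$ be the maximum of $\bigl|S(I)-\rho|I|\bigr|$ over the intervals $I\subseteq[-L,L]$. By the strong law of large numbers, $\varepsilon_L=o(L)$ almost surely. Let $z$ be a separator of $\Z$, and consider an arc of the cycle with endpoint $z$. If the arc does not wrap around, its surplus is at least $1$. Otherwise it consists of two intervals of total length at least $L-|z|$, and its surplus is at least $\rho(L-|z|)-2\varepsilon_L$. So $z$ is a separator of the cycle for large $L$.

Apply this to two separators surrounding $J$. For large $L$ they stay free both on the cycle and on $\Z$, and between them the two processes are the same finite game.
\end{proof}

Let $X=\{x_0<\dots<x_r\}\subseteq[-L,L]$ with $r\ge0$, and put $m_i=x_i-x_{i-1}$. On the cycle, $X$ defines $r$ arcs of sizes $m_1,\dots,m_r$, and a last arc of size $M=2L+1-(x_r-x_0)$. Their surpluses are independent. Apply \eqref{eq:rot} with the value $1$ on the first $r$ arcs, and sum over the value $s\ge1$ on the last one:
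\[
\P\bigl(H_L\cap[x_0,x_r]=X\bigr)=\frac{\E[\max(S_M,0)]}{M}\prod_{i=1}^r\frac{\P(S_{m_i}=1)}{m_i}.
\]
Let $L\to\infty$. Lemma \ref{lem:lim}, the law of large numbers and bounded convergence give
\begin{equation}\label{eq:renewal}
\P\bigl(\HH^1\cap[x_0,x_r]=X\bigr)=\rho\prod_{i=1}^r\frac{\P(S_{m_i}=1)}{m_i}.
\end{equation}
When $\Delta_0=\ell_0$, there are $\ell_0+1$ possible positions for $h_0$. Summing \eqref{eq:renewal} over them, we get for every $R\geq0$
\[
\P(\Delta_i=\ell_i,\ -R\le i\le R)=\rho\,\P(S_{\ell_0+1}=1)\prod_{0<|i|\le R}\frac{\P(S_{\ell_i+1}=1)}{\ell_i+1}.
\]
The case $R=0$ shows that the first factor is a probability distribution in $\ell_0$. The case $R=1$ then shows the same for the other factors, and the theorem follows.\qed

\subsection{The case $\db=\dt$ -- end of the proof of Theorem \ref{thm:valid}}

We may assume that $\dt>0$. For $t<1$, turn the balls with clock larger than $t$ into neutral vertices. The new cards are i.i.d.\ with mean surplus $(1-t)\dt>0$, so Section \ref{sec:constr} defines the process up to time $t$.

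These definitions are consistent. Indeed, if $t<t'<1$, a separator for $t'$ is also one for $t$, and between two such separators both processes are the same finite game up to time $t$. All clocks are smaller than $1$, so every ball finds a hole and $\HH^1=\bigcap_{t<1}\HH^t$. The process is measurable and c\`adl\`ag as before.

Finally, \eqref{eq:renewal} with $r=0$ gives $\P(x\in\HH^t)=(1-t)\dt$ for every $x\in\Z$. Letting $t\to1$ shows that $\HH^1=\emptyset$ almost surely.\qed

\section{Golf and parking with other moving strategies}\label{sec:var}

\begin{proof}[Proof of Proposition \ref{prop:var}]
Replace the path of each ball by an independent uniform variable on $[0,1]$. The ball walks straight to the nearest free hole on its right if this variable is less than the probability that the strategy assigns to that side, and to the nearest one on its left otherwise. A car arriving at a free hole stays there. On a cycle, the game is again a function of the cards, and it satisfies \eqref{eq:facts}.

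Consider the two games of Lemma \ref{lem:cut}. As long as $X$ is free, the ball about to move sees the same configuration between its two nearest free holes in both, so it chooses the same side. It then fills either the same hole outside $X$ in both games, or a hole of $X$ in each. The lemma therefore still holds.

The other proofs use only two further facts about the dynamics: a ball never passes a free hole, and the game between two holes that stay free is determined by the cards between them. Both remain true.
\end{proof}

\begin{thebibliography}{DM47}

\bibitem[DF91]{DF}
P.~Diaconis and W.~Fulton.
A growth model, a game, an algebra, Lagrange inversion, and characteristic classes.
\emph{Rend. Sem. Mat. Univ. Politec. Torino}, 49:95--119, 1991.

\bibitem[DM47]{DM}
A.~Dvoretzky and Th.~Motzkin.
A problem of arrangements.
\emph{Duke Math. J.}, 14:305--313, 1947.

\bibitem[MV25]{MV}
J.-F.~Marckert and Z.~Varin.
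Dispersion models on a circle: universal properties and asymptotic results.
arXiv:2507.00737, 2025.

\bibitem[Nad26]{Nadeau}
P.~Nadeau.
Bilateral parking procedures.
arXiv:2602.17210, 2026.

\bibitem[Pet15]{Petrov}
F.~V.~Petrov.
Combinatorial and probabilistic formulae for divided symmetrization.
arXiv:1512.07136, 2015.

\bibitem[Rio69]{Riordan}
J.~Riordan.
Ballots and trees.
\emph{J. Combinatorial Theory}, 6:408--411, 1969.

\bibitem[Tak67]{Takacs}
L.~Tak\'acs.
\emph{Combinatorial Methods in the Theory of Stochastic Processes}.
Wiley, 1967.

\bibitem[Var24]{Varin}
Z.~Varin.
The golf model on $\znz$ and on $\Z$.
arXiv:2401.13380, 2024.

\end{thebibliography}

\end{document}
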